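# Deciding the Existential Theory of One-Step Rewriting

Claude

*Autonomous unpublished manuscript*

The theory of one-step rewriting is the first-order theory of ground terms with a predicate stating that one term rewrites to another in a single step. It is undecidable with one quantifier alternation, and its positive existential fragment is decidable. The full existential fragment, where rewrite steps may be negated, has been left open since the 1990s. We prove that it is decidable for arbitrary finite rewrite systems. Formulas may also contain function symbols, equality, several rewrite relations and membership in regular tree languages. The algorithm decomposes constraints top-down on a dag representation. We show that every solution can be reached while the dag stays below a computable size. This yields a finite grammar with disequality guards for the set of all solutions, and emptiness of such grammars is decidable.

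Categories and Subject Descriptors: F.4.1 [**Mathematical Logic and Formal Languages**]: Mathematical Logic; F.4.2 [**Mathematical Logic and Formal Languages**]: Grammars and Other Rewriting Systems—*decision problems*

## 1. INTRODUCTION

Many questions about a rewrite system can be phrased as constraints over terms. The simplest constraint is an equation, which is solved by unification. A natural next one is $s \to_R t$, stating that $t$ is obtained from $s$ by one application of a rule of $R$ at some position. The first-order theory of the ground terms with this predicate is called the *theory of one-step rewriting*.

For example, let $R=\{h(z)\to z\}$. The formula $x\to_R y \wedge x\to_R y' \wedge y\neq y'$ asks for a term with two different reducts. It has no solution if the signature consists of $h$ and a constant $a$. Once a binary symbol $f$ is added, it has a solution with $x=f(h(a),h(a))$. Negated steps are considerably more expressive. For $R=\{f(z,z)\to f(z,z)\}$, the formula $\neg(x\to_R x)$ states that no occurrence of $f$ in $x$ has two equal arguments, which is not a regular property.

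The decidability of this theory was posed by Comon and Dauchet as Problem 51 of the RTA list of open problems [Dershowitz et al. 1993]. The theory is decidable for ground rewrite systems [Dauchet and Tison 1990]. In general it is undecidable, already for sentences with prefix $\exists^*\forall^*$ and linear rules [Treinen 1998], and also for other restricted classes of systems [Marcinkowski 1997; Vorobyov 2002]. These results leave the existential fragment.

Its *positive* part reduces to stratified context unification [Niehren et al. 1997], which is decidable [Schmidt-Schauß 2002] and NP-complete [Levy et al. 2006]. With negation, decidability was obtained in two special cases. Caron et al. [1999] treat quasi-shallow systems, in whose rules all variables occur at depth one. Limet and Réty [1999] treat linear systems satisfying two non-overlapping conditions, by means of grammars for tuples of trees. As far as we know, the general case has remained open. The decidability of context unification [Jeż 2019] does not settle it, because a negated step speaks about *all* positions of a term. In particular, the fragment contains the complement of ground reducibility, a problem that is decidable [Plaisted 1985] and EXPTIME-complete [Comon and Jacquemard 2003].

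In this paper we show that the existential fragment is decidable without any restriction on the rules (see Theorem 6.1). Our starting point is the work of Gascón, Godoy and Schmidt-Schauß [2010] on unification and matching of compressed terms. We take two ideas from it.

— Two different terms determine their *joint context* up to the depth of its hole. We use this to confine a negated step between different terms to a single path.

— A variable can be instantiated by pointing it to a subterm that is already represented. The growth of the representation is then controlled by a restricted measure that such instantiations do not increase. We use this to follow paths of unbounded length with a dag of bounded size.

Section 3 translates formulas into *path constraints*. Section 4 contains the main technical result: every solution of a path constraint can be decomposed top-down within a computable bound on the dag size (see Theorem 4.11). The obstacle is formed by cyclic dependencies between variables. Such cycles are also central in [Schmidt-Schauß 2002], where the number of turns around a cycle is limited by a bound on the exponent of periodicity. We use no such bound, and we keep all solutions.

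Section 5 turns the decompositions into a finite grammar with disequality guards and decides its emptiness. The emptiness test combines two known ideas: the chain condition for disjunctions of term equations [Müller-Olm et al. 2005], and the parallel search for a counterexample and an inductive invariant [Seidl et al. 2018]. Section 6 puts the parts together.

## 2. PRELIMINARIES

Let $\Sigma$ be a finite signature with at least one constant, and let $\mathcal T$ be the set of its ground terms. Positions are words of positive integers, $\lambda$ is the empty word, and $t|_p$ is the subterm of $t$ at $p$. The *depth* of a position is its length. A *context* $C$ is a ground term with one hole, and $C[u]$ is the result of filling the hole with $u$. For terms $l,r$ we write
$$\mathtt{Inst}(l,r)=\{(\rho(l),\rho(r)) \mid \rho \text{ a ground substitution}\}.$$

A *rewrite system* $R$ is a finite set of rules $l\to r$, where $l$ and $r$ are arbitrary terms. For ground terms, $s\to_R t$ holds if $s=C[u]$ and $t=C[v]$ for some context $C$, some rule $l\to r$ of $R$, and some $(u,v)\in\mathtt{Inst}(l,r)$.

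*Definition* 2.1. A *one-step formula* is a Boolean combination of atoms $s=t$, $s\to_R t$ and $s\in L$. Here $s,t$ are terms with variables, $R$ is a rewrite system, and $L$ is given by a finite tree automaton. Different atoms may use different $R$ and $L$. The formula is *satisfiable* if some ground substitution makes it true.

We use the following standard facts. A solvable finite set of equations has a computable idempotent most general unifier (mgu) that introduces no new variables. Regular tree languages are effectively closed under complement. Finally, we need one classical theorem.

THEOREM 2.2. ([Mal'cev 1971; Comon and Lescanne 1989]) *Given $\Sigma$ and a first-order sentence built from equations between terms, it is decidable whether the sentence holds in $\mathcal T$.*

### 2.1 Joint contexts

A position $p$ is *joint* for ground terms $s,t$ if $s=C[s|_p]$ and $t=C[t|_p]$ for one context $C$ with hole at $p$. Two ground terms *diverge* if they have different root symbols, or if they have the same root symbol and differ in at least two arguments. The next lemma is the form in which we use the joint context of [Gascón et al. 2010, Section 3.2].

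LEMMA 2.3. *Let $s\neq t$ be ground terms. There is exactly one joint position $\pi$ such that $s|_\pi$ and $t|_\pi$ diverge, and the joint positions are the prefixes of $\pi$.*

PROOF. If $s$ and $t$ diverge, then $\lambda$ is the only joint position. Otherwise they have the same root and differ in exactly one argument $i$. The joint positions are then $\lambda$ and the positions $ip$ with $p$ joint for $s|_i,t|_i$. The claim follows by induction. □

### 2.2 Instantiation on dags

The *size* of a finite collection of terms is the number of its distinct non-variable subterms. This is the number of non-variable nodes of its minimal dag. A *binding* is a substitution $\{x\mapsto w\}$, where $w$ is a subterm of the collection that does not contain $x$. It is always applied to the whole collection.

LEMMA 2.4. *A binding does not increase the size. Moreover, let $u,v$ be subterms of the collection and let $\sigma$ be a ground substitution with $\sigma(u)=\sigma(v)$. Then finitely many bindings make $u$ and $v$ identical. Each of these bindings $\theta=\{x\mapsto w\}$ satisfies $\sigma\circ\theta=\sigma$, and takes $x$ and $w$ from the same position of the current instances of $u$ and $v$.*

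PROOF. Let $\theta=\{x\mapsto w\}$. A non-variable position of $\theta(t)$ is either a non-variable position of $t$ or lies in a copy of $w$, and $\theta(w)=w$. Hence every non-variable subterm after the binding is the image of a non-variable subterm before it.

If $u\neq v$, consider the first position in preorder where their symbols differ. Since $\sigma(u)=\sigma(v)$, one of them has a variable $x$ there, and the other has a term $w\neq x$ with $\sigma(w)=\sigma(x)$. Thus $x$ does not occur in $w$. We bind $x$ to $w$ and repeat. Each binding eliminates a variable. □

## 3. FROM FORMULAS TO PATH CONSTRAINTS

A positive step is witnessed by one path from the root to the redex. In this section we give negated steps the same form, at the price of side conditions along the path.

*Definition* 3.1. A *guard* is a finite conjunction of conditions $(s,t)\notin\mathtt{Inst}(l,r)$. The variables of the guard are those of the terms $s,t$. The variables of the *patterns* $l,r$ are local, and substitutions do not act on them.

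The disequation $s\neq t$ is the guard $(s,t)\notin\mathtt{Inst}(z,z)$. We write $\mathtt{noroot}_R(s,t)$ for the conjunction of $(s,t)\notin\mathtt{Inst}(l,r)$ over all rules $l\to r$ of $R$.

*Definition* 3.2. A *path predicate* $J$ consists of a guard $g_J(x,y)$ and a finite set of *exits* $(l,r,g)$, where $g$ is a guard whose variables occur in $l$ or $r$. For ground terms, $J(s,t)$ holds with *witness* $\pi$ if the following conditions are met.

— $\pi$ is a joint position for $s,t$.

— $g_J(s|_p,t|_p)$ holds for every proper prefix $p$ of $\pi$.

— $(s|_\pi,t|_\pi)=(\rho(l),\rho(r))$ for some exit $(l,r,g)$ and some ground $\rho$ satisfying $g$.

We say that $J(s,t)$ holds if it holds with some witness.

*Definition* 3.3. A finite family of *unary predicates* is defined inductively by finitely many transitions
$$q(f(x_1,\dots,x_k))\leftarrow g\wedge q_1(x_1)\wedge\dots\wedge q_k(x_k),$$
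where $g$ is a guard over $x_1,\dots,x_k$. A *path constraint* is a conjunction of *binary atoms* $J(s,t)$ and *unary atoms* $q(t)$, where $s,t$ may contain variables.

LEMMA 3.4. *For every rewrite system $R$ one can construct path predicates $\mathtt{Step}_R$, $\mathtt{Apart}_R$ and a unary predicate $\mathtt{Inert}_R$ such that, for ground terms:*

— *$\mathtt{Step}_R(s,t)$ holds iff $s\to_R t$;*

— *$\mathtt{Apart}_R(s,t)$ holds iff $s\neq t$ and $\neg(s\to_R t)$;*

— *$\mathtt{Inert}_R(s)$ holds iff $\neg(s\to_R s)$.*

PROOF. Observe that $s\to_R t$ holds iff $\mathtt{noroot}_R(s|_p,t|_p)$ fails at some joint position $p$.

The predicate $\mathtt{Step}_R$ has the trivial guard, and an exit $(l,r,\mathit{true})$ for each rule $l\to r$.

The predicate $\mathtt{Apart}_R$ has the guard $\mathtt{noroot}_R(x,y)$. With tuples $\bar y,\bar z$ of distinct fresh variables, its exits are:

— $(f(\bar y),f'(\bar z),\ \mathtt{noroot}_R(f(\bar y),f'(\bar z)))$ for all symbols $f\neq f'$;

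— $(f(\bar y),f(\bar z),\ \mathtt{noroot}_R(f(\bar y),f(\bar z))\wedge y_i\neq z_i\wedge y_j\neq z_j)$ for all $f$ and all argument indexes $i<j$.

Thus $\mathtt{Apart}_R(s,t)$ says that the subterms diverge at some joint position $\pi$, and that $\mathtt{noroot}_R$ holds at all prefixes of $\pi$. By Lemma 2.3 this is the required property.

For the pair $s,s$ every position is joint. So $\mathtt{Inert}_R$ is defined by one transition for each $f$, with guard $\mathtt{noroot}_R(f(\bar x),f(\bar x))$ and with $\mathtt{Inert}_R$ on all arguments. □

LEMMA 3.5. *From a one-step formula one can compute finitely many path constraints such that the formula is satisfiable iff one of them is.*

PROOF. Push negations to the atoms. Replace $s\to_R t$ by $\mathtt{Step}_R(s,t)$, replace $s\neq t$ by $\mathtt{Apart}_\emptyset(s,t)$, and replace $\neg(s\to_R t)$ by
$$\mathtt{Apart}_R(s,t)\ \vee\ (s=t\wedge\mathtt{Inert}_R(s)).$$
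The states of a tree automaton are unary predicates with trivial guards. Hence $s\in L$ and $s\notin L$ become disjunctions of unary atoms. Pass to disjunctive normal form. In each disjunct, apply the mgu of its equations and delete them, or drop the disjunct if they have no unifier. □

## 4. DECOMPOSING PATH CONSTRAINTS WITHIN BOUNDED SIZE

In this section we consider only binary atoms, over a fixed finite set of path predicates. They are kept in a list $A$. An atom $e$ has the form $J_e(s_e,t_e)$, and $s_e,t_e$ are its *sides*. The size of $A$ is the size of the collection of all sides. We denote by $\mathtt{ar}$ the maximal arity in $\Sigma$, and by $c$ the maximal size of a pair $l,r$ in an exit.

### 4.1 Rules of the decomposition

The rules are given in Figure 1. Each application $A\Rightarrow A'$ comes with a substitution $\theta$ and a guard over the variables of $\theta(A)$. For the last two rules, $\theta$ is the identity.

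> INSTANTIATE. Replace $A$ by $\theta(A)$, for any substitution $\theta$. The guard is *true*.
>
> DESCEND. Replace an atom $J(f(u_1,\dots,u_k),f(v_1,\dots,v_k))$, where $u_j$ and $v_j$ are identical for all $j\neq i$, by $J(u_i,v_i)$. The guard is $g_J(f(\bar u),f(\bar v))$.
>
> EXIT. Delete an atom $J(\rho(l),\rho(r))$, where $(l,r,g)$ is an exit of $J$ and $\rho$ is a substitution. The guard is $\rho(g)$.

Fig. 1. Rules for Lists of Binary Atoms

Note that guards are not stored in the list. They will be checked by the grammar of Section 5.

LEMMA 4.1. *The rules are sound: if a ground substitution $\tau$ on the variables of $\theta(A)$ satisfies the guard and $A'$, then $\tau\circ\theta$ satisfies $A$.*

PROOF. This is clear for INSTANTIATE. For DESCEND, a witness $\pi$ of the new atom gives the witness $i\pi$ of the old one. For EXIT, the deleted atom has witness $\lambda$. □

*Definition* 4.2. Let $\sigma$ be a solution of $A$. A *run* from $(A,\sigma)$ is a finite sequence of pairs $(A_j,\sigma_j)$, starting with $(A,\sigma)$, with the following property. Each $A_j\Rightarrow A_{j+1}$ is a rule application, with some substitution $\theta$, and there is a ground $\tau$ on the variables of $\theta(A_j)$ such that:

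— $\sigma_j=\tau\circ\theta$ on the variables of $A_j$;

— $\tau$ satisfies the guard and $A_{j+1}$;

— $\sigma_{j+1}$ is the restriction of $\tau$ to the variables of $A_{j+1}$.

The *width* of the run is the maximal size of the lists $A_j$.

Given a solution $\sigma$, we fix a witness $\pi_e$ for each atom $e$ and carry these witnesses along. Let $E$ be a set of atoms whose witnesses are non-empty. A *round on $E$* consists of two stages.

(1) Each variable $x$ that is a side of an atom of $E$ at the start of the round is *expanded*. That is, we instantiate it by $f(\bar y)$, where $f$ is the root of $\sigma(x)$ and $\bar y$ are fresh variables whose values are the arguments of $\sigma(x)$.

(2) The atoms $e\in E$ are treated one after another. Let $\pi_e=i\pi'$. The sides of $e$ have the form $f(\bar u)$ and $f(\bar v)$, with $\sigma(u_j)=\sigma(v_j)$ for $j\neq i$. We make these pairs identical by the bindings of Lemma 2.4 and apply DESCEND. The new witness is $\pi'$.

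LEMMA 4.3. *Let $A$ have size at most $n$. A round on $E$ is a run of width at most $n+2|E|$. If some atom has witness $\lambda$, then there is a run of width at most $n+c$ that deletes this atom.*

PROOF. Expansions and bindings are applications of INSTANTIATE, and they do not change the ground values of the sides. The guard of each descent holds by Definition 3.2. There are at most $2|E|$ expansions, and each adds at most one to the size. Bindings and descents add nothing.

Suppose that $\pi_e=\lambda$. Take an exit $(l,r,g)$ and a ground $\rho$ as in Definition 3.2, with $l,r$ renamed apart from $A$. Apply Lemma 2.4 to the sides of $A$ together with $l,r$, using $\sigma\cup\rho$, so as to make $s_e$ identical to $l$ and $t_e$ identical to $r$. Let $\theta$ be the composition of the bindings. Then $\theta(A)$ has size at most $n+c$, and the atom has become $J_e(\theta(l),\theta(r))$. Its guard $\theta(g)$ holds under $\sigma\cup\rho$. So INSTANTIATE followed by EXIT is the required run. □

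### 4.2 The intuition behind the strategy

Witnesses can be arbitrarily long, so the bound of Lemma 4.3 cannot simply be iterated. The atoms have to be scheduled with care.

*Example* 4.4. Consider the atoms $J(x,f(x,y))$ and $J(y,z)$, and let the first one have witness $11\cdots1$. A round on it expands $x$ to $f(x_1,x_2)$, binds $x_2$ to $y$, and leaves $J(x_1,f(x_1,y))$. This can be repeated without growth. If the second atom advances in the meantime, then every expansion of $y$ remains stored in the first atom. So the second atom has to wait.

The situation is different for the atoms $J(x,f(x,y))$ and $J(x,z)$, when both witnesses are $11\cdots1$. If either atom advances alone, the other one stores all expansions of $x$. So they have to advance together.

The strategy is read off from a graph that describes what happens when the atoms are treated as equations. If the graph has no cycle, all sides soon become variables. Otherwise we select a topmost component with a cycle. If this component branches, some witness is short. If it is a simple cycle, we advance exactly those atoms that are on it or above it. Substantial growth then occurs only a bounded number of times.

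### 4.3 Cycles of a list of atoms

In Subsections 4.3 to 4.5, the list $A$ has $m\ge1$ atoms and size at most $n$, and a solution $\sigma$ with witnesses $\pi_e$ is fixed. The number of distinct subterms of $A$, variables included, is at most
$$\nu=(\mathtt{ar}+1)\,n+2m.$$
The following construction is the usual unification closure [Huet 1976], except that clashes of symbols are ignored.

*Definition* 4.5. Let $\equiv_0$ be the equivalence on the subterms of $A$ generated by the pairs $(s_e,t_e)$. Let $\equiv_{k+1}$ be generated by $\equiv_k$ and all pairs $(u|_i,v|_i)$ such that $u\equiv_k v$ and both terms have an $i$-th argument. This sequence is stationary from $k=\nu$ on, and we denote its limit by $\equiv$.

The graph $\Lambda$ has the classes $[u]$ of $\equiv$ as vertices. It has an edge labelled $i$ from $[u]$ to $[u|_i]$ whenever $u$ has an $i$-th argument. We write $[e]$ for the class of the sides of $e$.

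Each vertex has at most one outgoing edge with a given label. We therefore identify a walk from a given vertex with the word of its labels. We write $\gamma^\omega$ for the infinite repetition of a word $\gamma$.

LEMMA 4.6. *Let $\gamma$ be a non-empty closed walk at a vertex $b$ of $\Lambda$. Then there are an atom $e$ and a walk $\alpha$ from $[e]$ to $b$, with $|\alpha|\le\nu+|\gamma|$, such that $\pi_e$ is a prefix of $\alpha\gamma^\omega$.*

PROOF. Assume that there are no such $e$ and $\alpha$. For a subterm $u$ and an infinite word $\xi$, let $\mathtt{len}(u,\xi)$ be the length of the longest prefix of $\xi$ that is a position of $\sigma(u)$. We prove the following claim by induction on $k\le\nu$.

*If $u\equiv_k v$ and $\alpha$ is a walk from $[u]$ to $b$ with $|\alpha|\le\nu+|\gamma|-k$, then $\mathtt{len}(u,\alpha\gamma^\omega)=\mathtt{len}(v,\alpha\gamma^\omega)$.*

It suffices to check the generating pairs. For $k=0$, consider $(s_e,t_e)$. Since $\pi_e$ is joint, $\sigma(s_e)$ and $\sigma(t_e)$ have the same positions among the words that do not have $\pi_e$ as a prefix. By assumption, all prefixes of $\alpha\gamma^\omega$ are such words. So the two lengths agree.

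For the step to $k+1$, the pairs in $\equiv_k$ are covered by the induction hypothesis. Consider a new pair $(u|_i,v|_i)$ with $u\equiv_k v$, and a walk $\alpha$ from $[u|_i]$ to $b$ of length at most $\nu+|\gamma|-k-1$. The induction hypothesis applies to $u,v$ and the walk $i\alpha$. Moreover,
$$\mathtt{len}(u,i\alpha\gamma^\omega)=1+\mathtt{len}(u|_i,\alpha\gamma^\omega),$$
and likewise for $v$. This proves the claim.

Now write $\gamma=i_1\cdots i_p$, and let $b=b_0,b_1,\dots,b_p=b$ be the vertices along this walk. By the claim for $k=\nu$, the number
$$\ell_j=\mathtt{len}(u,\ i_{j+1}\cdots i_p\,\gamma^\omega)$$
is the same for all $u\in b_j$. For $j<p$, some $u\in b_j$ has its argument $i_{j+1}$ in $b_{j+1}$, and therefore $\ell_j=1+\ell_{j+1}$. This gives $\ell_0=p+\ell_p$. But $\ell_0=\ell_p$, because $\gamma\gamma^\omega=\gamma^\omega$. This is a contradiction. □

LEMMA 4.7. *Let $k$ be the least positive integer with $2^k>m(\nu+2k\nu+1)$, and let $M=\nu+4k\nu$. Suppose that a vertex $b$ of $\Lambda$ has two outgoing edges that stay in its strongly connected component. Then some witness has length less than $M$.*

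PROOF. The two edges have different labels. They extend to closed walks $\beta_1,\beta_2$ at $b$, each of length at most $\nu$. The words $\beta_1\beta_2$ and $\beta_2\beta_1$ are different and equally long. Hence $\{\beta_1\beta_2,\beta_2\beta_1\}^k$ consists of $2^k$ different closed walks at $b$, of one common length $p\le2k\nu$.

Suppose that all witnesses have length at least $M$, and thus at least $\nu+2p$. By Lemma 4.6, each of these $2^k$ words occurs as a factor of some witness, preceded by at most $\nu+p$ letters. At most $m(\nu+p+1)$ words of length $p$ occur in this way. This contradicts the choice of $k$. □

### 4.4 Sorts and a restricted size

Let $V$ be a set of vertices of $\Lambda$ that is closed under predecessors. The *sorts* are the elements of $V$ and one more sort $\bot$. Let $\delta(v,i)$ be the target of the edge labelled $i$ from $v$, if this edge exists and its target is in $V$. In all other cases, including $v=\bot$, let $\delta(v,i)=\bot$. We extend $\delta$ to words. The graph $\Lambda$ and the function $\delta$ are computed once, and they stay fixed while the list changes.

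*Definition* 4.8. Suppose that each atom and each variable has been given a sort. A position $p$ in a side of an atom of sort $v$ has sort $\delta(v,p)$. The list is *well sorted* if every variable occurs only at positions of its own sort. An atom is *running* if its sort is not $\bot$. The *restricted size* of the list is the number of distinct non-variable subterms that occur at positions of sort $\bot$.

Initially we give each atom $e$ the sort $[e]$ and each variable $x$ the sort $[x]$, using $\bot$ when the class is not in $V$. Since $V$ is closed under predecessors, the initial list is well sorted. When a variable of sort $v$ is expanded, its $i$-th fresh argument gets the sort $\delta(v,i)$. When an atom of sort $v$ descends into argument $i$, it gets the sort $\delta(v,i)$.

LEMMA 4.9. *Every step of a round on the running atoms keeps the list well sorted and does not increase the restricted size.*

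PROOF. An expanded variable is a side of a running atom, so its sort is not $\bot$. It therefore does not occur at or below a position of sort $\bot$. The new positions of sort $\bot$ hold fresh variables, and all fresh variables have the correct sorts.

In a binding $\theta=\{x\mapsto w\}$, the terms $x$ and $w$ stand at the same position in the two sides of one atom. So $w$ already occurs at a position whose sort is that of $x$, and the list remains well sorted. Consider a non-variable subterm at a position of sort $\bot$ after the binding. Either this was a non-variable position before, or it lies in a new copy of $w$. In the second case the same subterm occurs at a position of sort $\bot$ in the old occurrence of $w$. In both cases it is the image under $\theta$ of a subterm that was counted before.

A descent removes some positions and preserves the sorts of the others. □

### 4.5 The strategy

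LEMMA 4.10. *There is a computable function $F(m,n)\ge n$ such that a run from $(A,\sigma)$ of width at most $F(m,n)$, consisting of rounds, reaches a list in which some atom has witness $\lambda$.*

PROOF. In all cases below we stop as soon as a witness is empty at the end of a round, or at once if one is empty initially. Let $G(x)=x+2m(x+1)$. With $M$ as in Lemma 4.7, define
$$F(m,n)=\max\{\,n+2M,\ G^{2(\nu+m)+1}(n)\,\},$$
where the exponent denotes iteration.

*Case 1: $\Lambda$ has no cycle.* Let $V$ be the set of all vertices. No position has sort $\bot$ initially, so the restricted size is $0$. We perform rounds on the running atoms. Every walk has fewer than $\nu$ edges, so after at most $\nu$ rounds no atom is running. Up to this point the size is at most $n+2m\nu$. By Lemma 4.9 the restricted size is still $0$, which means that all sides are now variables.

From here on we perform rounds on all atoms and ignore the sorts. After the expansions, every side is a function symbol applied to variables. The bindings only identify variables, and after the descents all sides are variables again. So the size is at most $2m$. Every round shortens the witnesses, so one of them eventually becomes empty. Both size bounds are at most $F(m,n)$.

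If $\Lambda$ has a cycle, we choose a strongly connected component $K$ that contains a cycle and is not reachable from any other component containing a cycle.

*Case 2: some vertex of $K$ has two outgoing edges inside $K$.* By Lemma 4.7, some atom has a witness of length less than $M$. We perform rounds on this atom alone. The size stays at most $n+2M$.

*Case 3: every vertex of $K$ has exactly one outgoing edge inside $K$.* Let $V$ be the set of vertices from which $K$ is reachable. Then $V\setminus K$ contains no cycle, and an edge from $K$ into $V$ ends in $K$. So for every $v\in K$ there is exactly one index $i$ with $\delta(v,i)\neq\bot$, and for this index $\delta(v,i)\in K$.

We perform rounds on the running atoms. Apply Lemma 4.6 to a closed walk in $K$. It gives an atom whose witness labels a walk that stays in $V$. This atom keeps running until its witness is exhausted. Hence the process stops after finitely many rounds, with an empty witness.

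It remains to bound the size. Call a round *quiet* if every atom taking part in it has its sort in $K$, both before and after the round. After the first $\nu$ rounds all running atoms have their sorts in $K$. Each later round that is not quiet sends some atom to sort $\bot$, where it stays. So at most $\nu+m$ rounds are not quiet. If such a round starts at size at most $n'$, its width is at most $n'+2m\le G(n')$.

Now consider a sequence of consecutive quiet rounds, starting at size at most $n'$. In a side of a running atom, the positions whose sort is not $\bot$ form a single path from the root. We call this path the *spine*, and its *length* is its number of non-variable positions. Initially every spine has length at most $n'$, because the subterms along a path are distinct. A quiet round acts on a spine as follows.

— The expansions increase its length by at most one, since it contains at most one variable.

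— The bindings do not change its length. Indeed, an atom of sort $v$ descends into the argument $i$ with $\delta(v,i)\in K$. Its bindings come from the other arguments, which have sort $\bot$. So only variables of sort $\bot$ are bound, and these do not occur on any spine.

— The descent decreases its length by one.

Thus spines have length at most $n'$ at the end of every round, and at most $n'+1$ at all times. Every non-variable subterm of the list occurs on one of at most $2m$ spines or at a position of sort $\bot$. By Lemma 4.9 the restricted size remains at most $n'$. Hence the whole sequence of quiet rounds has width at most $n'+2m(n'+1)=G(n')$.

The run splits into at most $2(\nu+m)+1$ segments, each of which is a single non-quiet round or a maximal sequence of quiet rounds. The bound follows. □

THEOREM 4.11. *There is a computable function $B(m,n)$ with the following property. If $A$ is a list of $m$ binary atoms of size at most $n$, and $\sigma$ is a solution of $A$, then there is a run from $(A,\sigma)$ to the empty list of width at most $B(m,n)$.*

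PROOF. Let $B(0,n)=0$. For $m\ge1$, let $n'=F(m,n)+c$ and $B(m,n)=\max\{n',B(m-1,n')\}$. By Lemmas 4.10 and 4.3, a run of width at most $n'$ deletes one atom. We continue by induction on $m$. □

## 5. GRAMMAR CONSTRUCTIONS

Up to renaming, only finitely many lists respect the bound of Theorem 4.11. We use them as non-terminals. Read from the bottom up, a run then becomes a derivation that builds the solution, and the guards can be checked on the ground terms as they are built.

*Definition* 5.1. A *guarded tuple grammar* has finitely many non-terminals, each with an arity, a start symbol $S$ of arity $0$, and finitely many productions
$$P(\bar t)\leftarrow g,\ P_1(\bar x_1),\dots,P_k(\bar x_k).$$
Here $\bar t$ is a tuple of terms and $g$ is a guard. Every variable of the production occurs exactly once in $\bar x_1,\dots,\bar x_k$.

The languages $L(P)$ are the least sets of tuples of ground terms with the following property: if $\tau$ satisfies $g$ and $\tau(\bar x_i)\in L(P_i)$ for all $i$, then $\tau(\bar t)\in L(P)$. The grammar is *empty* if $L(S)=\emptyset$.

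Variables may be repeated in $\bar t$, so terms can be copied. A production cannot test two generated terms for equality.

### 5.1 A grammar for a path constraint

Let $\varphi$ be a path constraint whose binary atoms form a list $A_0$ with $m$ atoms and size $n$. Let $B=B(m,n)$. A *labelling* $\kappa$ assigns a set of unary predicates to each of some variables. A ground substitution $\tau$ *satisfies* $\kappa$ if $q(\tau(x))$ holds whenever $q\in\kappa(x)$.

Let $U$ be a finite set of unary atoms over a finite set $Y$ of variables. Replace each atom with a non-variable argument by the right-hand side of a transition for its predicate and root symbol. Do this in all possible ways, until only variables are left as arguments. The result is a finite set of pairs $(g,\kappa)$, consisting of a guard over $Y$ and a labelling of $Y$. We call them the *unfoldings* of $U$ over $Y$. By Definition 3.3, a ground substitution satisfies $U$ iff it satisfies both components of some unfolding.

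*Definition* 5.2. The grammar $G_\varphi$ has the following non-terminals besides $S$.

— A non-terminal $P_Q$ of arity 1, for each set $Q$ of unary predicates.

— A non-terminal $P_{A,\kappa}$, up to renaming of variables, for each list $A$ of at most $m$ atoms and size at most $B$, and each labelling $\kappa$ of its variables. Its arguments are the variables $\bar x_A$ of $A$, in order of first occurrence. For the empty list this non-terminal is denoted by $P_\varepsilon$.

Let $\kappa$ be a labelling of a set $Y$ that contains the variables of $A$. Then $\mathtt{body}(A,\kappa)$ consists of $P_{A,\kappa'}(\bar x_A)$, where $\kappa'$ is the restriction of $\kappa$ to $\bar x_A$, and of $P_{\kappa(y)}(y)$ for each remaining $y\in Y$. The productions are as follows.

(a) $P_\varepsilon\leftarrow\mathit{true}$.

(b) $P_Q(f(y_1,\dots,y_k))\leftarrow g,\ P_{\kappa(y_1)}(y_1),\dots,P_{\kappa(y_k)}(y_k)$, for each $f$ and each unfolding $(g,\kappa)$ of $\{q(f(\bar y))\mid q\in Q\}$ over $\bar y$.

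(c) $P_{A,\kappa}(\theta(\bar x_A))\leftarrow g\wedge g',\ \mathtt{body}(A',\kappa')$. There is one such production for each rule application $A\Rightarrow A'$ with substitution $\theta$ and guard $g$ such that $A'$ has size at most $B$, and for each unfolding $(g',\kappa')$ of $\{q(\theta(x))\mid q\in\kappa(x)\}$ over the variables of $\theta(A)$.

(d) $S\leftarrow g,\ \mathtt{body}(A_0,\kappa)$, for each unfolding $(g,\kappa)$ of the unary atoms of $\varphi$ over the variables of $\varphi$.

LEMMA 5.3. *The grammar $G_\varphi$ is finite and computable from $\varphi$. It is non-empty iff $\varphi$ is satisfiable.*

PROOF. There are finitely many non-terminals, and they can be listed. An application of INSTANTIATE is determined by $A$ and $A'$, and its substitution is found by matching. An application of DESCEND or EXIT is determined by an atom together with an index or an exit. So the productions can be listed as well.

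By induction on ground terms, $L(P_Q)$ is the set of terms satisfying all predicates in $Q$. By induction on derivations and Lemma 4.1, each tuple in $L(P_{A,\kappa})$ satisfies $A$ and $\kappa$. Hence $\varphi$ is satisfiable if $L(S)\neq\emptyset$.

For the converse, let $P_{A,\kappa}$ be a non-terminal. We claim that $\sigma(\bar x_A)\in L(P_{A,\kappa})$ whenever $\sigma$ satisfies $\kappa$ and there is a run of width at most $B$ from $(A,\sigma)$ to the empty list. The proof is by induction on the length of the run. Length zero is covered by (a).

Otherwise, let $A\Rightarrow A'$ be the first step, with $\theta$, $g$ and $\tau$ as in Definition 4.2. Since $\sigma=\tau\circ\theta$, the substitution $\tau$ satisfies the atoms $q(\theta(x))$ for $q\in\kappa(x)$. So it satisfies some unfolding $(g',\kappa')$ of them. By the induction hypothesis and the description of $L(P_Q)$, all members of $\mathtt{body}(A',\kappa')$ generate their values under $\tau$. The corresponding production (c) now proves the claim.

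Finally, let $\sigma$ be a solution of $\varphi$. It satisfies an unfolding of the unary atoms of $\varphi$, and Theorem 4.11 provides a run from $(A_0,\sigma)$ of width at most $B$. By the claim, a production (d) applies. □

### 5.2 Emptiness of guarded tuple grammars

We first remove the patterns from the guards. A *system* is a finite conjunction of equations between terms.

LEMMA 5.4. *Emptiness of guarded tuple grammars reduces to the case where every guard has the form $\neg E_1\wedge\dots\wedge\neg E_k$ for systems $E_1,\dots,E_k$.*

PROOF. Let $d$ exceed the depth of every position of every pattern in the grammar. A *shape* is a term without repeated variables in which a position holds a variable exactly when its depth is $d$. Up to renaming there are finitely many shapes. Every term whose variables all occur at depth at least $d$ is an instance of exactly one shape, by a unique substitution. This includes all ground terms.

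For each non-terminal $P$ and each tuple $\bar\alpha$ of shapes with disjoint variables, one for each argument of $P$, introduce a non-terminal $P_{\bar\alpha}$. Its arguments correspond to the variables of $\bar\alpha$. In each production, substitute shapes with fresh variables for the variables, in all possible ways. The members of the body become non-terminals $(P_i)_{\bar\alpha_i}$ applied to distinct variables. All variables of the head now occur at depth at least $d$. So the head is uniquely of the form $P(\bar\alpha(\bar u))$, and we replace it by $P_{\bar\alpha}(\bar u)$. By induction on derivations, $\bar u\in L(P_{\bar\alpha})$ iff $\bar\alpha(\bar u)\in L(P)$.

In a condition $(s,t)\notin\mathtt{Inst}(l,r)$, the variables of $s,t$ are now deeper than all positions of $l,r$. If $s$ clashes with $l$, or $t$ with $r$, at some function symbol, then the condition always holds and we delete it. Otherwise, a ground instance of $(s,t)$ belongs to $\mathtt{Inst}(l,r)$ iff, for each variable of $l,r$, the subterms at its occurrences are all equal. This is a system. □

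Call a subset of $\mathcal T^k$ *closed* if it is a finite union of solution sets of systems in $k$ fixed variables. The empty union is allowed. Finite unions and finite intersections of closed sets are closed. The following chain condition is the one used by Müller-Olm et al. [2005]. We include its proof.

LEMMA 5.5. *There is no infinite strictly decreasing sequence of closed subsets of $\mathcal T^k$. Consequently, every subset of $\mathcal T^k$ has a least closed superset.*

PROOF. Represent a closed set $Z$ by a finite multiset of idempotent mgus. The *rank* of an mgu is the number of the $k$ variables that it leaves unchanged. Let $Z'\subsetneq Z$ be closed, given by systems $E_1,\dots,E_p$.

We obtain a representation of $Z'=Z\cap Z'$ as follows. An mgu $\theta$ that unifies some $E_i$ is kept. Any other $\theta$ is replaced by the mgus of those systems $\theta\wedge E_i$ that are solvable, where $\theta$ is read as a system. These mgus have smaller rank, since $\theta(E_i)$ is not trivial. At least one $\theta$ is replaced, because $Z'\neq Z$. So the multiset of ranks decreases in the well-founded multiset ordering.

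Thus every set has a minimal closed superset. It is the least one, since closed sets are closed under intersection. □

THEOREM 5.6. *Emptiness of guarded tuple grammars is decidable.*

PROOF. Assume that the guards have the form given by Lemma 5.4. Non-emptiness is semi-decidable by enumerating derivations.

A *certificate* assigns a closed set $Z_P$ to each non-terminal $P$, such that $Z_S=\emptyset$ and every production
$$P(\bar t)\leftarrow\neg E_1\wedge\dots\wedge\neg E_p,\ P_1(\bar x_1),\dots,P_k(\bar x_k)$$
satisfies the following implication for all ground values of its variables:
$$\bar x_1\in Z_{P_1}\wedge\dots\wedge\bar x_k\in Z_{P_k}\ \Longrightarrow\ E_1\vee\dots\vee E_p\vee\bar t\in Z_P. \tag{1}$$
Candidates can be enumerated, and each one can be checked by Theorem 2.2. If a certificate exists, then $L(P)\subseteq Z_P$ for all $P$ by induction on derivations, so the grammar is empty.

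Conversely, let the grammar be empty, and let $Z_P$ be the least closed superset of $L(P)$. Then $Z_S=\emptyset$. For a given production, the right-hand side of (1) defines a closed set $W$ of tuples $(\bar x_1,\dots,\bar x_k)$. By the definition of the languages,
$$L(P_1)\times\dots\times L(P_k)\subseteq W.$$
Fix ground values for $\bar x_2,\dots,\bar x_k$ in the respective languages. Substituting them into the systems that define $W$ gives a closed set of values of $\bar x_1$. This set contains $L(P_1)$, and hence it contains $Z_{P_1}$. Therefore
$$Z_{P_1}\times L(P_2)\times\dots\times L(P_k)\subseteq W.$$
The same argument, applied to the other factors in turn, gives $Z_{P_1}\times\dots\times Z_{P_k}\subseteq W$. This is (1).

So emptiness is semi-decidable as well, and the two searches can be run in parallel. □

## 6. THE EXISTENTIAL THEORY OF ONE-STEP REWRITING

### 6.1 Outline of the algorithm

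The complete procedure is shown in Figure 2.

```
Input: a signature and a one-step formula.
Translate the formula into path constraints (Lemma 3.5).
For each path constraint φ do:
   Compute the bound B for its binary atoms (Theorem 4.11).
   Build the grammar G_φ (Definition 5.2).
   If G_φ is non-empty (Theorem 5.6) Then answer "satisfiable" and stop.
EndFor
Answer "unsatisfiable".
```

Fig. 2. Decision Procedure for One-Step Formulas

### 6.2 Decidability

Every step of the procedure is effective and terminates. Its answer is correct by Lemmas 3.5 and 5.3. We have thus obtained the main result.

THEOREM 6.1. *Satisfiability of one-step formulas is decidable, with the signature, the rewrite systems and the tree automata as part of the input. In particular, the existential theory of one-step rewriting is decidable for every finite rewrite system.*

By negation, the universal fragment is decidable too. Since the $\exists^*\forall^*$ fragment is undecidable [Treinen 1998], the theorem cannot be extended to two blocks of quantifiers. Some uses of a second block can nevertheless be absorbed.

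COROLLARY 6.2. *Satisfiability remains decidable if formulas may also contain atoms "$s$ is in normal form with respect to $R$".*

PROOF. Let $R'=\{l\to l\mid(l\to r)\in R\}$. A ground term $s$ is in normal form with respect to $R$ iff $\neg(s\to_{R'}s)$. □

A term fails to be ground reducible iff one of its ground instances is in normal form. Hence the problem of Theorem 6.1 is EXPTIME-hard, by [Comon and Jacquemard 2003].

## 7. CONCLUSION AND FURTHER WORK

We have shown that the existential theory of one-step rewriting is decidable, with no linearity, depth or overlap conditions on the rules. The proof separates the equalities from the disequalities. Equalities are solved top-down by instantiation on a dag, whose size can be bounded independently of the solution. Disequalities, of which there may be one at every position, are checked bottom-up by a grammar.

The complexity remains open. Our emptiness test rests on a chain condition, and we derive no upper bound from it. The grammars $G_\varphi$ have a special form, and it would be interesting to know whether a pumping argument gives an elementary bound for them. Another question is whether normal-form constraints can be added to unrestricted context unification. There, a context may be repeated at unrelated positions, and the strategy of Section 4 does not apply.
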